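# A short proof of the fluid limit for resource sharing with logarithmic weights

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two queues share a server, and a queue with $x$ requests is served at a speed proportional to $\log(1+x)$. Robert and Véber proved that, if the first queue has load $\rho_1<1/2$, then on the fluid time scale its length follows the power $\rho_1/(1-\rho_1)$ of the length of the second queue. We give a short proof of this theorem, based on one test function and on conservation of work. The proof needs no stability condition and remains valid after the system has emptied. We also obtain the heavy traffic limit of the invariant distribution and the behavior on two faster time scales.

## 1. Introduction

A resource of capacity $1$ is shared by two nodes. When they hold $x_1$ and $x_2$ requests, node $i$ is given the share

$$
W_i(x)=\frac{\log(1+x_i)}{\log(1+x_1)+\log(1+x_2)},\qquad W_i(0,0)=0. \tag{1}
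$$

Requests reach node $i$ according to a Poisson process with rate $\lambda_i>0$, and their sizes are exponential with parameter $\mu_i>0$. We write $L_i(t)$ for the number of requests at node $i$ at time $t$, and

$$
\rho_i=\frac{\lambda_i}{\mu_i},\qquad \alpha=\frac{\rho_1}{1-\rho_1},\qquad \delta=1-\rho_1-\rho_2 .
$$

We assume throughout that $\rho_1<1/2$, that is, $0<\alpha<1$. Slowly growing weights prevent a congested node from monopolizing a channel. See Shah and Wischik [9] for related algorithms.

### Fluid limits

Robert and Véber [7] discovered that, when $L_2(0)=N$ is large, the relation $L_1\sim L_2^\alpha$ persists over times of order $N$. This is Theorem 3 of [7]. There are two obstacles to a proof. The noise accumulated over such times is of order $\sqrt N$, which may exceed $N^\alpha$. Moreover, the position of each queue seems to be needed in order to locate the other.

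The proof in [7] first works on a short fluid interval. There $L_2$ is bounded by two priority systems, and $L_1$ is coupled with a free and then a reflected random walk. These walks are controlled by a hitting time estimate, Kingman's inequality and a count of excursions. The argument is then iterated over successive intervals. The analysis of star networks in Robert and Véber [8] relies on this result, and we know of no other proof of it.

### The method

We study the difference $L_1-L_2^\alpha$ directly. When it is of order $N^\alpha$, the jumps of $L_1$ pull it toward $0$ at a speed of order $1/\log N$. Since $\alpha<1$, a jump of $L_2$ moves it only by a negative power of $N$, and a small shift of $L_2$ makes this true near $L_2=0$ as well. The difference can therefore be bounded on the whole time interval at once, without knowing the path of $L_2$. Conservation of work then identifies that path.

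The general tools are classical. Turning a negative drift into a hitting time bound with an exponential function is the method of Hajek [5]. Eryilmaz and Srikant [3] apply it, at equilibrium, to the distance from the set on which a network concentrates. See Liang, Tang and Xu [6] for finite horizons. Recovering the state from the workload is the usual scheme of state space collapse; see Bramson [1], and Castiel et al. [2] for random access with polynomial weights. Our contribution is the choice of the quantity to which these tools are applied.

### Outline of the paper

Section 2 describes the results and Section 3 fixes the notation. The proof of the main theorem occupies Sections 4 and 5. Sections 6 and 7 are complements, on the invariant distribution and on the faster time scales. No result of [7] or [8] is used.

## 2. Presentation of results

### 2.1. The fluid time scale

Let $\gamma(t)=(1-\mu_2\delta t)^+$. If $L_2(0)=N$ and $L_1(0)\sim N^\alpha$, Theorem 1 gives

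$$
\lim_{N\to\infty}\left(\frac{L_1(Nt)}{N^\alpha},\frac{L_2(Nt)}{N}\right)=\big(\gamma(t)^\alpha,\gamma(t)\big),\qquad t\ge 0. \tag{2}
$$

Theorem 3 of [7] is the case $\delta>0$ and $t<1/(\mu_2\delta)$. For $t>0$, the initial state $(0,N)$ is also covered. Corollary 1 gives the ratio estimate which is the key technical step of [7].

### 2.2. The other regimes

Theorem 2 is the heavy traffic limit of the invariant distribution. Propositions 2 and 3 describe the time scales $t\mapsto N^t$ and $t\mapsto N^\alpha(\log N)t$. These three limits are due to Robert and Véber [7], and two of them need a correction. The constant in the heavy traffic limit differs from the one printed there, and the Ornstein–Uhlenbeck limit requires $\rho_1<2/5$ unless $\delta=0$.

## 3. The stochastic model

The Markov process $L=(L_1,L_2)$ on $\mathbb N^2$ has generator

$$
Qf(x)=\sum_{i=1}^2\Big(\lambda_i\big[f(x+e_i)-f(x)\big]+\mu_iW_i(x)\big[f(x-e_i)-f(x)\big]\Big).
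$$

Let $\Lambda$ be an upper bound for $\lambda_1+\lambda_2+\mu_1+\mu_2$. We use Dynkin's formula in the following form: if $F(t,x)$ is Lipschitz in $t$ for each $x$, then $F(t,L(t))-\int_0^t(\partial_s+Q)F(s,L(s))\,ds$, stopped when $L$ leaves a finite set, is a martingale.

With $b_i=\lambda_i-\mu_iW_i$, we have

$$
L_i(t)=L_i(0)+\int_0^t b_i(L(s))\,ds+M_i(t), \tag{3}
$$

where the martingale $M_i$ has increasing process $\int_0^t(\lambda_i+\mu_iW_i(L(s)))\,ds$. By Doob's inequality,

$$
\mathbb P\Big(\sup_{s\le t}|M_i(s)|\ge y\Big)\le \frac{\Lambda t}{y^2}. \tag{4}
$$

The dependence of $L$ on $N$ is left implicit. Convergence of processes is uniform on compact subsets of the stated time interval. "With high probability" means with probability tending to $1$, and $o_{\mathbb P}$, $O_{\mathbb P}$ denote orders of magnitude in probability.

### Two identities

Relation (1) gives, for $x\neq0$,

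$$
b_1(x)=-\mu_1(1-\rho_1)\,\frac{\log(u/v)}{\log(1+x_1)+\log(1+x_2)},\qquad u=1+x_1,\quad v=(1+x_2)^\alpha. \tag{5}
$$

Since $W_1+W_2=1$ away from the origin, the workload $V(x)=(\mu_2/\mu_1)x_1+x_2$ satisfies

$$
QV(x)=-\mu_2\delta+\mu_2\mathbf 1_{\{x=0\}}. \tag{6}
$$

## 4. A local equilibrium

This section shows that the process approaches the curve $x_1=x_2^\alpha$ and stays near it. Set

$$
\Delta(x)=|x_1-x_2^\alpha|,\qquad \eta=\tfrac12\min(\alpha,1-\alpha),\qquad \theta=N^{-\eta},\qquad a=\theta N^{\alpha}(\log N)^2 .
$$

Note that $a=o(N^\alpha)$.

**Proposition 1.** *Let $T>0$ and $L_1(0)+L_2(0)\le 2N$. As $N\to\infty$, the probability that*

$$
\Delta(L(t))\le\big(\Delta(L(0))-\theta t\big)^++3a\qquad\text{for all } t\le NT \tag{7}
$$

*tends to $1$, uniformly over such initial states and over $\lambda_2$ in a bounded set.*

*Proof.* All inequalities are meant for $N$ large. Let $K=4+\Lambda T$ and $\mathcal S=\{x:1+x_1+x_2\le KN\}$. Leaving $\mathcal S$ by time $NT$ requires at least $(1+\Lambda T)N$ arrivals, an event whose probability tends to $0$.

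Define

$$
D(x)=1+x_1-\big(\sqrt N+x_2\big)^\alpha .
$$

Since $y\mapsto y^\alpha$ is subadditive, $D(x)$ is within $N^{\alpha/2}\le a/2$ of both $x_1-x_2^\alpha$ and $u-v$. A jump of $x_1$ changes $D$ by $\pm1$. A jump of $x_2$ changes it by at most $N^{(\alpha-1)/2}\le\theta$.

*The drift.* Let $x\in\mathcal S$ with $|D(x)|\ge a$. Then $u-v$ has the sign of $D(x)$, and $|u-v|\ge a/2$. As $\min(u,v)\le KN^\alpha$,

$$
|\log(u/v)|\ge\log\Big(1+\frac{a}{2KN^\alpha}\Big)\ge\frac{\theta(\log N)^2}{4K}.
$$

The denominator in (5) is at most $3\log N$, and a single jump cannot reverse the sign of $D$. Hence, with $c=\mu_1(1-\rho_1)/(12K)$,

$$
Q|D|(x)\le \operatorname{sgn}(D(x))\,b_1(x)+\Lambda\theta\le-c\,\theta\log N+\Lambda\theta. \tag{8}
$$

*The test function.* Put

$$
r(t)=\big(\Delta(L(0))-\theta t\big)^++a,\qquad F(t,x)=\exp\big(\theta\,(|D(x)|-r(t))\big),
$$

so that $F(0,L(0))\le1$. The jumps of $|D|$ are at most $1$ in size, $|r'|\le\theta$, and $e^z\le1+z+z^2$ for $|z|\le1$. Therefore

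$$
(\partial_t+Q)F\le\theta F\cdot\big(\theta+Q|D|+\Lambda\theta\big).
$$

If $x\in\mathcal S$ and $|D(x)|\ge a$, the right-hand side is negative by (8). If $|D(x)|<a$, it is at most $1$, because $F\le1$, $Q|D|\le\Lambda$ and $\theta\to0$. Thus $(\partial_t+Q)F\le1$ on $\mathcal S$.

Let $\tau$ be the first time at which $L(t)\notin\mathcal S$ or $|D(L(t))|\ge r(t)+a$. By Dynkin's formula, the mean of $F(t,L(t))$ at $t=\tau\wedge NT$ is at most $1+NT$. Since $\theta a\ge(\log N)^2$, Markov's inequality gives

$$
\mathbb P\big(\tau\le NT,\ L(\tau)\in\mathcal S\big)\le(1+NT)\,e^{-(\log N)^2}\longrightarrow0 .
$$

So $\tau>NT$ with high probability. On this event (7) holds, because $\Delta\le|D|+a$. ∎

## 5. The fluid time scale

Proposition 1 gives one relation between the two coordinates, and the workload gives a second one.

**Theorem 1.** *Suppose that $L_2(0)=N$ and that $\kappa_N=|L_1(0)/N^\alpha-1|$ is bounded. Then the convergence (2) holds in probability on the time interval $(0,\infty)$. If $\kappa_N\to0$, it holds on $[0,\infty)$.*

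*Proof.* Fix $T>0$. All limits are in probability and uniform in $t\le T$. By (3) and (6), $V(L(t))=Y(t)+I(t)$, where

$$
Y(t)=V(L(0))-\mu_2\delta t+\frac{\mu_2}{\mu_1}M_1(t)+M_2(t),\qquad I(t)=\mu_2\int_0^t\mathbf 1_{\{L(s)=0\}}\,ds. \tag{9}
$$

The process $I$ is continuous and nondecreasing, starts from $0$, and grows only when the nonnegative process $Y+I$ vanishes. By Skorokhod's reflection lemma, these properties imply $I(t)=\sup_{s\le t}(-Y(s))^+$. Relation (4) gives $Y(Nt)/N\to1-\mu_2\delta t$, and consequently

$$
V(L(Nt))/N\longrightarrow\gamma(t). \tag{10}
$$

Next, divide (7) by $N^\alpha$. Since $\theta N^{1-\alpha}\ge N^\eta$,

$$
\left|\frac{L_1(Nt)}{N^\alpha}-\Big(\frac{L_2(Nt)}{N}\Big)^{\alpha}\right|\le(\kappa_N-N^\eta t)^++o_{\mathbb P}(1). \tag{11}
$$

By (10), $L_2(Nt)=O_{\mathbb P}(N)$, so (11) gives $L_1(Nt)=O_{\mathbb P}(N^\alpha)=o_{\mathbb P}(N)$. Relation (10) now reads $L_2(Nt)/N\to\gamma(t)$. Inserting this in (11) proves both assertions. ∎

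**Corollary 1.** *Under the assumptions of Theorem 1, if $\gamma(T)>0$ and $\kappa>\limsup\kappa_N$, then*

$$
\lim_{N\to\infty}\mathbb P\left(\sup_{t\le NT}\left|\frac{L_1(t)}{L_2(t)^\alpha}-1\right|>\kappa\right)=0 .
$$

*Proof.* Divide (11) by $(L_2(Nt)/N)^\alpha$. With high probability this quantity is bounded away from $0$ on $[0,T]$, and it tends to $1$ uniformly on $[0,\kappa_NN^{-\eta}]$. ∎

**Remark.** This is Theorem 2 of [7], extended from a short interval to any $T$ before the emptying time. The statement there also allows $\kappa=\limsup\kappa_N$. That case must be excluded: for $L_1(0)=\lfloor(1+\kappa)N^\alpha\rfloor+1$, the bound fails at time $0$.

## 6. Heavy traffic regime

If $\delta>0$, relation (6) and Foster's criterion show that $L$ is positive recurrent. Let $L^*$ have its invariant distribution. As in [7], we first find the limit of the workload and then run the process from equilibrium.

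**Theorem 2.** *Fix $\lambda_1,\mu_1,\mu_2$ and let $\lambda_2\nearrow\mu_2(1-\rho_1)$. Then $(\delta^\alpha L_1^*,\delta L_2^*)$ converges in distribution to $(X^\alpha,X)$, where $X$ is exponential with mean*

$$
m=1-\rho_1+\rho_1\mu_2/\mu_1 .
$$

*Proof.* We begin with the Pollaczek–Khinchine computation. For $z>0$, let $g(x)=\prod_i(1+z/\mu_i)^{-x_i}$. Then

$$
Qg(x)=z\,g(x)\Big(\delta+\sum_i\frac{\rho_iz}{\mu_i+z}-\mathbf 1_{\{x=0\}}\Big).
$$

The identity $\mathbb E\,Qg(L^*)=0$ becomes

$$
\Big(\delta+\sum_i\frac{\rho_iz}{\mu_i+z}\Big)\,\mathbb E\,g(L^*)=\mathbb P(L^*=0),
$$

and letting $z\to0$ shows that the right-hand side equals $\delta$. Now take $z=s\mu_2\delta$ with $s>0$ fixed. As $\delta\to0$, we get $\mathbb E\,g(L^*)\to1/(1+ms)$. Moreover, $g(x)=\exp(-s\delta V(x)(1+O(\delta)))$ uniformly in $x$, so $g-e^{-s\delta V}\to0$ uniformly. Hence $\delta V(L^*)$ converges in distribution to $X$.

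Choose $\beta$ with $1-\eta/\alpha<\beta<1-\eta$, let $N=\lceil\delta^{-1/\beta}\rceil$, and take $L(0)=L^*$. Since $V(L^*)=O_{\mathbb P}(N^\beta)$, with high probability

$$
\Delta(L(0))\le L_1(0)+L_2(0)\le\theta N .
$$

Proposition 1, applied conditionally on $L(0)$, then gives $\Delta(L(N))\le3a$ with high probability. Our choice of $\beta$ ensures that $\delta^\alpha a\to0$. Since $L(N)$ has the law of $L^*$,

$$
\delta^\alpha L_1^*-(\delta L_2^*)^\alpha\longrightarrow0\quad\text{in probability}.
$$

As $\delta L_2^*$ is tight and $\alpha<1$, it follows that $\delta L_1^*\to0$. Thus $\delta L_2^*=\delta V(L^*)+o_{\mathbb P}(1)$, and the theorem is proved. ∎

**Remark.** When $\mu_1=\mu_2$, the sum $L_1+L_2$ is an $M/M/1$ queue, which confirms the value $m=1$. The formula in Theorem 5 of [7] gives $\mu_2/\sqrt2$ in this case.

## 7. The faster time scales

### 7.1. The initial phase

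**Proposition 2.** *If $L(0)=(0,N)$, then $L_1(N^t)/N^t$ converges in probability to $\lambda_1-\mu_1t/(1+t)$ on the time interval $(0,\alpha)$.*

*Proof.* As in [7], the point is that crude linear bounds on $L_1$ determine its logarithm. Fix $0<p<q<\alpha$. Apply (4) with $t=2^{n+1}\log N$ and $y=(2^n\log N)^{2/3}$, and sum over $n\ge0$. This shows that, with high probability, $|M_i(s)|\le s^{2/3}$ for all $s\ge\log N$ and $i=1,2$. We work on this event.

For $\log N\le s\le N^q$, relation (3) bounds $L_1(s)$ and $|L_2(s)-N|$ by $(\Lambda+1)s$. Hence $W_1(L(s))\le q/(1+q)+o(1)$. Since $q/(1+q)<\rho_1$, we have $b_1(L(s))\ge c'$ for a constant $c'>0$. By (3) again, $L_1(s)\ge c's/2$ for $(\log N)^2\le s\le N^q$.

Thus, uniformly in $t\in[p,q]$ and $s\in[N^t/\log N,N^t]$,

$$
\log(1+L_1(s))=(t+o(1))\log N,\qquad b_1(L(s))=\lambda_1-\mu_1\frac{t}{1+t}+o(1).
$$

In relation (3) at time $N^t$, the martingale and the integral over $[0,N^t/\log N]$ are both $o(N^t)$. The result follows. ∎

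### 7.2. Fluctuations around the local equilibrium

Let $\sigma=\sqrt{N^\alpha\log N}$, $k=\mu_1/(1+\alpha)^2$ and $Z_N(t)=(L_1(\sigma^2t)-N^\alpha)/\sigma$.

We use the martingale central limit theorem (Ethier and Kurtz [4], Theorem 7.1.4). Consider square integrable martingales that start from $0$, whose jumps are bounded by constants tending to $0$, and whose increasing processes are continuous and converge in probability to $wt$ for each $t$. Such martingales converge in distribution to $\sqrt w\,B$, with $B$ a standard Brownian motion.

**Proposition 3.** *Suppose that $L_2(0)=N$ and $Z_N(0)\to y\in\mathbb R$. If $\rho_1<2/5$ or $\delta=0$, then $Z_N$ converges in distribution on $[0,\infty)$ to the solution of*

$$
dZ(t)=\sqrt{2\lambda_1}\,dB(t)-kZ(t)\,dt,\qquad Z(0)=y.
$$

*Otherwise, $\sup_{t\le T}|Z_N(t)|\to\infty$ in probability for every $T>0$.*

*Proof.* All estimates are uniform in $t\le T$. Since $\sigma^2=o(N)$, Theorem 1 gives $L_1(\sigma^2t)/N^\alpha\to1$ and $L_2(\sigma^2t)/N\to1$. Hence $W_1(L(\sigma^2t))\to\rho_1$, and $M_1(\sigma^2t)/\sigma$ converges in distribution to $\sqrt{2\lambda_1}\,B(t)$. Set

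$$
\varepsilon_N=\frac{\delta\sigma^3}{N\log N}=\delta N^{3\alpha/2-1}\sqrt{\log N},\qquad R_N=1+|\varepsilon_N|+\sup_{t\le T}|Z_N(t)| .
$$

With high probability $I(\sigma^2T)=0$, so (9) gives $L_2(\sigma^2t)=N-\mu_2\delta\sigma^2t+O_{\mathbb P}(\sigma R_N)$. Since $\log(1+z)\sim z$ as $z\to0$,

$$
\frac{\sigma}{\log N}\log\frac{1+L_1(\sigma^2t)}{N^\alpha}=Z_N(t)+o_{\mathbb P}(R_N),
$$

$$
\frac{\sigma}{\log N}\log\frac{1+L_2(\sigma^2t)}{N}=-\mu_2\varepsilon_Nt+o_{\mathbb P}(R_N).
$$

The denominator in (5) is $(1+\alpha+o_{\mathbb P}(1))\log N$, and $1-\rho_1=1/(1+\alpha)$. Relation (3) therefore becomes

$$
Z_N(t)=y+\frac{M_1(\sigma^2t)}{\sigma}-k\int_0^tZ_N(s)\,ds-\frac{k\alpha\mu_2}{2}\,\varepsilon_Nt^2+o_{\mathbb P}(R_N). \tag{12}
$$

If $\rho_1<2/5$, that is, $\alpha<2/3$, or if $\delta=0$, then $\varepsilon_N\to0$. Gronwall's lemma gives $R_N\le O_{\mathbb P}(1)+o_{\mathbb P}(R_N)$. So $R_N=O_{\mathbb P}(1)$, and the last two terms of (12) vanish. The solution $h$ of $h(t)=f(t)-k\int_0^th(s)\,ds$ depends continuously on $f$, which proves the convergence.

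In the remaining case $|\varepsilon_N|\to\infty$. Relation (12) at $t=T$ gives $|\varepsilon_N|=O_{\mathbb P}(1+\sup_{t\le T}|Z_N(t)|)$, so the supremum diverges. ∎

**Remark.** Theorem 1 of [7] states this limit for all $\rho_1<1/2$, but its proof is carried out with the second queue frozen at $N$. When $\rho_1\ge2/5$ and $\delta\ne0$, the level $L_2^\alpha$ moves by much more than $\sigma$ in time $\sigma^2$. This has no effect on the fluid limit (2).
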